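# How often can two curves in $\mathbb P^n$ meet?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond on the intersection of two curves in $\mathbb P^4$, including its description of the extremal pairs. We then treat every $\mathbb P^n$. Two nondegenerate integral curves of degrees $d_1\le d_2$ meet in at most $d_1d_2/\lfloor n/2\rfloor$ points. We determine the maximum exactly when $n\le5$ or $d_1\ge\frac32n^2$, and to within less than $d_1$ in all cases. In large degree it is attained on a rational normal scroll, except for certain degrees in $\mathbb P^8$.

## 1. Introduction

We work over $\mathbb C$, with $n\ge3$. Throughout, $C_1,C_2\subset\mathbb P^n$ are distinct integral nondegenerate curves of degrees $n\le d_1\le d_2$. Put $C=C_1\cup C_2$ and $d=d_1+d_2$. Let $N$ be the number of points of $C_1\cap C_2$, and let $\lambda\ge N$ be the length of the scheme $Z=C_1\cap C_2$. Let $M_n=M_n(d_1,d_2)$ be the maximum of $N$ over all such pairs.

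Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and set $k_j=\lfloor (d_j-\varepsilon)/m\rfloor\ge2$. Define
$$B_n=\max\{\,d_1+k_1(d_2-n+1),\ \ d_2+k_2(d_1-n+1)\,\}.$$
We abbreviate
$$e=n-1,\qquad k=k_1,\qquad r=d_1-mk,\qquad A=d_1+k(d_2-e).$$
Thus $\varepsilon\le r\le m+\varepsilon-1$ and $A\le B_n$. A *surface of minimal degree* is an integral nondegenerate surface of degree $e$.

### Previous results

Diaz [Di] and Giuffrida independently proved $M_3=(d_1-1)(d_2-1)+1=B_3$. For general $n$, Giuffrida proved
$$N\le(d_1-n+2)(d_2-n+2)+n-2,$$
and Diaz proved $N\le(d_1-n+1)d_2$ for $d_1\ge n+2$. See [CF, §1] for these results. Both bounds are asymptotic to $d_1d_2$. Hartshorne and Miró-Roig [HM] treated arithmetically Cohen–Macaulay (ACM) curves in $\mathbb P^3$.

The best results we know for $n=4$ are those of [CF], whose function $B(d_1,d_2)$ is our $B_4$. Its authors show that $B_4$ is the maximum for pairs on a cubic surface. They conjecture that $N\le B_4$ always, and they propose a list of the cases of equality [CF, Conjecture B]. They prove the inequality when one curve lies on a cubic surface, when one curve is ACM, when $(d_2-d_1)^2$ is at most an explicit linear function of the degrees, and in a few further cases. They also ask what happens in $\mathbb P^n$.

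### New results

The first theorem proves all of Conjecture B, even with multiplicities.

**Theorem 1.** *Let $n=4$. Then $\lambda\le B_4$. If equality holds and $C$ lies on no integral cubic surface, then one of the following holds.*

1. *Both degrees are odd, both curves are smooth and rational, and $C$ lies on an integral complete intersection of two quadrics.*
2. *$d_1=d_2=4$, and $C$ is a complete intersection of three quadrics.*

**Theorem 2.** *Let $n,d_1,d_2$ be arbitrary.*

(a) *If $C$ lies on a surface of minimal degree, then $\lambda\le B_n$. There are smooth curves of degrees $d_1,d_2$ on a smooth rational normal scroll with $N=B_n$.*

(b) *If $C$ lies on no surface of minimal degree, then*
$$\lambda\le A+(k-1)(r-1)+\delta,$$
*where $\delta=1$ if $r=0$ and $d_1=d_2$, and $\delta=0$ otherwise.*

*Consequently*
$$B_n\le M_n<B_n+d_1\qquad\text{and}\qquad \lambda\le\frac{d_1d_2}{\lfloor n/2\rfloor}.$$

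Since $B_n\sim d_1d_2/m$ as $d_1\to\infty$, the constant $1/\lfloor n/2\rfloor$ is optimal.

**Theorem 3.**

(a) *If $n$ is even and $r\le1$, or if $n$ is odd and $k\ge2r-2$, then $\lambda\le B_n$, so $M_n=B_n$. This covers all degrees when $n\le5$, and all $d_1>(n-1)(n-3)/2$ when $n$ is odd.*

(b) *If $n\ne8$ and $d_1\ge\frac32n^2$, then $M_n=B_n$. If also $n\ne4$, every pair with $N=B_n$ lies on a surface of minimal degree.*

(c) *Let $n=8$ and $d_1\ge96$. If both degrees are even, then*
$$M_8=\max\{B_8,\ \tfrac14(d_1-2)(d_2-2)+1\}.$$
*Otherwise $M_8=B_8$.*

Section 7 shows that $M_n=B_n$ can fail in small degree, already for $n=6$. In the cases not covered by Theorem 3, we determine $M_n$ in general only up to the error $(k-1)(r-1)$.

### Method

As in [HM] and [CF], we apply Castelnuovo's method to a general hyperplane section of $C$. Those papers bound the genus of $C$, which loses too much when $d_2$ is much larger than $d_1$. We instead stop Castelnuovo's summation at the degree $k$, which depends only on the smaller curve, and compare the result with the sections available on each component.

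We write $h_X$ for the Hilbert function of a projective scheme $X$, and $\Delta h(i)=h(i)-h(i-1)$.

## 2. The basic inequality

For a torsion-free sheaf $\mathcal G$ of rank one on an integral projective curve $X$, put $\deg\mathcal G=\chi(\mathcal G)-\chi(\mathcal O_X)$.

**Lemma 4.** *If $s=h^0(\mathcal G)\ge1$, then $\deg\mathcal G\ge s-1$. If equality holds and $s\ge2$, then $X\cong\mathbb P^1$.*

*Proof.* Let $p$ be a smooth point. The sheaf $\mathcal G(-(s-1)p)$ has a nonzero section, which embeds $\mathcal O_X$ in it with cokernel of finite length. This gives the inequality. If equality holds, then $\mathcal G\cong\mathcal O_X((s-1)p)$. For $s\ge2$ it follows that $h^0(\mathcal O_X(p))\ge2$. So there is a finite birational morphism $X\to\mathbb P^1$, and it is an isomorphism. ∎

Set $\mathcal G=\mathcal I_{Z/C_2}(k)$, a sheaf of degree $kd_2-\lambda$. There is an exact sequence
$$0\to\mathcal G\to\mathcal O_C(k)\to\mathcal O_{C_1}(k)\to0.\tag{1}$$
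Direct substitution gives
$$A=kd_2-c,\qquad\text{where } c=ke-d_1=k(m+\varepsilon-1)-r\ge0,\tag{2}$$
$$A+(k-1)(r-1)=kd_2+1-k(m+\varepsilon-r).\tag{3}$$

**Proposition 5.** *Embed $C$ in a projective space by any very ample subsystem of $|\mathcal O_C(1)|$. Let $h$ be the Hilbert function of a general hyperplane section, and put*
$$E=\sum_{i=1}^k\bigl(h(i)-2mi-\varepsilon\bigr).$$
*If $E\ge-1$, then $\lambda\le A+(k-1)(r-1)-E$.*

*Proof.* We have the standard inequality $\Delta h_C(i)\ge h(i)$. Lemma 4 gives $h^0(\mathcal O_{C_1}(k))\le kd_1+1$. By (1),
$$h^0(\mathcal G)\ \ge\ h_C(k)-h^0(\mathcal O_{C_1}(k))\ \ge\ \sum_{i=1}^kh(i)-kd_1\ =\ k(m+\varepsilon-r)+E.\tag{4}$$
The right side is at least $k-1\ge1$. So Lemma 4 gives $\lambda\le kd_2+1-h^0(\mathcal G)$. Now use (3). ∎

## 3. Surfaces of minimal degree: proof of Theorem 2(a)

A surface of minimal degree is a smooth scroll $S(a,b)$ with $1\le a\le b$ and $a+b=e$, the cone $S(0,e)$, or the Veronese surface in $\mathbb P^5$ [Ha, Theorem 19.9]. Let $L$ be the hyperplane class and $F$ the class of a ruling.

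**Smooth scrolls.** Put $G=L-aF$. This class has degree $b$, and it is orthogonal to the class $L-bF$ of a minimal section. Since $C_j$ is neither a ruling nor a minimal section, we have $C_j\sim x_jG+y_jF$ with $x_j\ge1$ and $y_j\ge0$. If $a=b$, then $y_j\ge1$.

Now $d_j=bx_j+y_j$ and $b\ge m$. For odd $n$, either $a=b$ or $b\ge m+1$. In all cases $d_j\ge mx_j+\varepsilon$, so $1\le x_j\le k_j$. Also $C_j\sim x_jL+(d_j-ex_j)F$, so
$$\lambda=x_1d_2+x_2d_1-ex_1x_2.$$
This is linear in each variable, so its maximum on $[1,k_1]\times[1,k_2]$ occurs at a corner. The values at $(k_1,1)$ and $(1,k_2)$ are the two terms defining $B_n$. The values at $(1,1)$ and $(k_1,k_2)$ are at most the value at $(k_1,1)$, because $d_2>e$ and $d_1-ek_1=-c\le0$. Thus $\lambda\le B_n$.

**The cone.** The class group is $\mathbb ZF$, with $L\sim eF$ and $C_1\sim d_1F$. The sums of $C_1$ and $c$ rulings therefore form a $c$-dimensional subsystem of $|kL|$. No member contains $C_2$, so $h^0(\mathcal G)\ge c+1$. Lemma 4 gives $\lambda\le kd_2-c=A$.

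**The Veronese surface.** Here both degrees are even, $k=d_1/2-1$ and $\lambda=d_1d_2/4$. Hence $A-\lambda=(d_1-4)(d_2-4)/4>0$.

**Existence.** Let $\{i,j\}=\{1,2\}$, and take the scroll $S(e-m,m)$. It is $\mathbb F_1$ for even $n$ and $\mathbb F_0$ for odd $n$. Since $d_i-mk_i\ge\varepsilon$, the system $|k_iG+(d_i-mk_i)F|$ contains a smooth irreducible curve [Hs, V.2.18]. A general member of the very ample system $|L+(d_j-e)F|$ meets it transversally in $d_i+k_i(d_j-e)$ points. The two curves have degrees $d_i,d_j>e$, so neither lies in a hyperplane. ∎

## 4. The hyperplane section of the union

Let $H\cong\mathbb P^e$ be a general hyperplane. Put $\Gamma_j=C_j\cap H$, $\Gamma=\Gamma_1\cup\Gamma_2$ and $h=h_\Gamma$. The set $\Gamma$ need not be in uniform position. The following substitute appears for $n=4$ in [CF].

**Lemma 6.** *The Hilbert function of a subset $T\subset\Gamma$ depends only on $|T\cap\Gamma_1|$ and $|T\cap\Gamma_2|$. The set $\Gamma$ is in linear general position in $H$.*

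*Proof.* The monodromy group of $\Gamma$ lies in $\mathfrak S_{d_1}\times\mathfrak S_{d_2}$. It surjects onto each factor by the uniform position theorem [ACGH, III.1].

By biduality, the dual hypersurfaces $C_1^\vee,C_2^\vee$ are distinct, and neither is a hyperplane. So a general point of $C_j^\vee$ is a hyperplane simply tangent to $C_j$ at one smooth point of $C$ and otherwise transverse to $C$. A small loop around $C_j^\vee$ transposes two points of $\Gamma_j$ and fixes the rest of $\Gamma$. The conjugates of these transpositions generate the whole product.

Over a dense Zariski open set of hyperplanes, the Hilbert functions of subsets are locally constant, and so invariant under monodromy. This proves the first claim.

Each $\Gamma_j$ spans $H$. For $0\le a\le n$, we can therefore complete $a$ independent points of $\Gamma_1$ to $n$ independent points using $\Gamma_2$. By the first claim, any $n$ points of $\Gamma$ are independent. ∎

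**Lemma 7.** *Suppose a rational normal curve $Y\subset H$ contains at least $2e+2$ points of $\Gamma$, including a point of each $\Gamma_j$. Then $\Gamma\subset Y$.*

*Proof.* Put $T=\Gamma\cap Y$. Suppose $q\in\Gamma_j\setminus Y$, and choose $p\in T\cap\Gamma_j$. By Bézout's theorem, $T\setminus\{p\}$, $T$ and $Y$ lie on the same quadrics. By Lemma 6, the set $(T\setminus\{p\})\cup\{q\}$ imposes as many conditions on quadrics as $T$. So every quadric containing $Y$ contains $q$. This is impossible, since $Y$ is cut out by quadrics. ∎

### Linear relations

Dehomogenize by a linear form that vanishes nowhere on $\Gamma$. The linear forms then give an $(e+1)$-dimensional subspace $W$ of the algebra $\mathbb C^\Gamma$, with $1\in W$ and $\dim W^i=h(i)$. Define
$$\Omega_i=\Bigl\{\omega\in\mathbb C^\Gamma:\ \sum_{p\in\Gamma}\omega(p)f(p)=0\ \text{ for all }f\in W^i\Bigr\}.$$
Then $\dim\Omega_i=d-h(i)$ and $\Omega_i\subset W\Omega_i\subset\Omega_{i-1}$. The *support* of a subspace of $\mathbb C^\Gamma$ is the union of the supports of its elements. A point lies outside the support of $\Omega_i$ exactly when a form of degree $i$ separates it from the rest of $\Gamma$. We use two facts.

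**(F1)** *We have $h(i)\ge\min\{d,ei+1\}$, and every nonzero element of $\Omega_i$ is nonzero at $ei+2$ or more points.*

Indeed, by linear general position, a union of $i$ hyperplanes separates any point from any $ei$ or fewer other points.

**(F2)** *If $h(i)<d$ and $h(i)\le d_1+ei$, then $\Omega_i$ has support $\Gamma$.*

Indeed, by Lemma 6 the support is $\Gamma_1$, $\Gamma_2$ or $\Gamma$. If it is $\Gamma_j$, then $d_j\ge ei+2$ and $d-h(i)=d_j-h_{\Gamma_j}(i)$. This gives $h(i)\ge d_1+ei+1$.

The next lemma is a form of Castelnuovo's lemma in higher degree. For related statements about irreducible curves, see [EH, Chapter 3] and [Ya].

**Lemma 8.** *Let $i\ge2$. If $h(i)\le\min\{d-2,\ d_1+ei\}$ and $\Delta h(i)\le e$, then $\Gamma$ lies on a rational normal curve.*

*Proof.* Choose $p_1\in\Gamma_1$ and $p_2\in\Gamma_2$. By (F2), evaluation at each of them is a nonzero functional on $\Omega_i$. Choose a basis of $\Omega_i^*$ consisting of point evaluations, such that the span of the first two contains the evaluations at $p_1$ and $p_2$. Let $D$ be the set of points giving the other basis elements, and put
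$$U=\{\omega\in\Omega_i:\ \omega|_D=0\}.$$
Then $\dim U=2$, and the support $T$ of $U$ contains $p_1$ and $p_2$. By (F1), $|T|\ge2e+2$.

Elements of $WU$ vanish on $D$, so $WU\cap\Omega_i=U$. Hence $WU/U$ embeds in $\Omega_{i-1}/\Omega_i$, and $\dim WU\le e+2$. The kernel of $W\otimes U\to WU$ therefore has dimension at least $e$. It contains no nonzero decomposable tensor, because the support of each nonzero $\omega\in U$ spans $H$.

Take a basis $\omega_1,\omega_2$ of $U$, and independent kernel elements $\ell_\nu\otimes\omega_1+\ell'_\nu\otimes\omega_2$ for $1\le\nu\le e$. Consider the matrix of linear forms
$$\begin{pmatrix}\ell_1&\cdots&\ell_e\\ \ell'_1&\cdots&\ell'_e\end{pmatrix}.$$
Every nontrivial combination of its columns has two independent entries. That is, the matrix is 1-generic. The rank-one locus of a 1-generic $2\times e$ matrix on $\mathbb P^e$ is a rational normal curve [Ha, Lecture 9]. This curve contains $T$, since at $p\in T$ the nonzero vector $(\omega_1(p),\omega_2(p))$ gives a relation between the rows. Lemma 7 finishes the proof. ∎

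**Corollary 9.** *If $\Gamma$ lies on no rational normal curve, then*
$$h(i)\ge\min\{d-1,\ ni\}\qquad(1\le i\le k).\tag{5}$$

*Proof.* We have $h(1)=n$. At a first failure $i\ge2$, we would have $h(i)\le d-2$, $h(i)\le ni-1\le d_1+ei$ and $h(i-1)\ge n(i-1)$. Then $\Delta h(i)\le e$, contradicting Lemma 8. ∎

### Passing from $\Gamma$ to $C$

Call $C$ *linearly normal* if $h^0(\mathcal O_C(1))=n+1$.

**Lemma 10.** *Let $C$ be linearly normal. Suppose $\Gamma$ lies on an integral curve $Y\subset H$ of degree $s<d/2$, where either $s=e$, or $s=n\ge5$. Then $C$ lies on an integral surface of degree $s$.*

*Proof.* Let $\Sigma$ be the common zero set of the quadrics containing $C$. It does not depend on $H$. Since $H^1(\mathcal I_C(1))=0$, every quadric of $H$ through $\Gamma$ extends to a quadric through $C$. By Bézout's theorem, $\Gamma$ and $Y$ lie on the same quadrics. So $\Sigma\cap H$ is the common zero set of the quadrics of $H$ containing $Y$.

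An integral nondegenerate surface in $\mathbb P^e$ imposes at least $(e+1)+e+(e-1)=3e$ conditions on quadrics, as one sees by cutting with two general hyperplanes. But $h_Y(2)\le2s+1<3e$. So $Y$ is an irreducible component of $\Sigma\cap H$.

By Bertini's theorem, $Y=S\cap H$ for a two-dimensional component $S$ of $\Sigma$, and $\deg S=s$. Each $S\cap C_j$ meets the general hyperplane $H$, so it is infinite. Hence $C\subset S$. ∎

**Lemma 11.** *Suppose $\lambda>d_2$ and $C$ is not linearly normal. Then a subsystem of $|\mathcal O_C(1)|$ embeds $C$ in $\mathbb P^{n+1}$ with both components nondegenerate.*

*Proof.* Adjoin one further independent section to the $n+1$ coordinates. The sections of $\mathcal O_C(1)$ vanishing on one component are the sections of $\mathcal I_{Z/C_j}(1)$ on the other. This sheaf has degree $d_j-\lambda<0$, so it has no nonzero sections. ∎

## 5. Proofs of Theorems 2(b), 3(a) and 1

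Both $A$ and $A+(k-1)(r-1)$ exceed $d_2$. Indeed, $A\ge d_1+d_2-e$, and by (3) the second number is at least $2(d_2-m)+1$. So we may assume $\lambda>d_2$. By Theorem 2(a), we may also assume that $C$ lies on no surface of minimal degree.

We first choose an embedding in which (5) holds.

* If $C$ is linearly normal, keep the given embedding. Since $d>2e$, Lemma 10 and Corollary 9 give (5).
* Otherwise use the embedding of Lemma 11. Applying (F1) there gives $h(i)\ge\min\{d,ni+1\}$, which implies (5).

In both cases $n,m,\varepsilon,k,r,A$ keep their original values. We now estimate $E$, using $d=2mk+2r+(d_2-d_1)$.

**Even $n$.** By (5), the terms of $E$ with $i<k$ are nonnegative, and the last term is at least $-\delta$. Proposition 5 gives Theorem 2(b). If $r\le1$, then $(k-1)(r-1)+\delta\le0$, so $\lambda\le A$.

**Odd $n$.** Put $u=2r-2\ge0$. By (5),
$$E\ \ge\ \sum_{i=1}^k\min\{i-1,\ u+2m(k-i)\}\ \ge\ \sum_{j=1}^{k-1}\min\{j,u\}\ \ge\ 0.\tag{6}$$
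This gives Theorem 2(b). If $k\ge u$, then $\min\{j,u\}+\min\{k-j,u\}\ge u$. Summing over $j$ gives $E\ge(k-1)(r-1)$, so $\lambda\le A$. If $k\ge2r+1$, the term $i=k-1$ makes the second inequality in (6) strict. Thus, off surfaces of minimal degree,
$$\lambda<A\qquad\text{if $n$ is odd and }k\ge2r+1.\tag{7}$$

This proves the first sentence of Theorem 3(a). Its hypotheses always hold for $n\le5$. They also hold if $n$ is odd and $d_1>2m(m-1)$, since then $k\ge2m-2\ge 2r-2$.

For the last assertions of Theorem 2, note that $(k-1)(r-1)+\delta<d_1$. By (2) and its analogue with the curves exchanged, $B_n\le\max\{k_1d_2,k_2d_1\}$. By (3), the bound in Theorem 2(b) is at most $kd_2$. Finally, $k_j\le d_j/m$. ∎

### Proof of Theorem 1

The inequality is part of Theorem 3(a). Suppose $\lambda=B_4\ge A$ and $C$ lies on no integral cubic surface. Every quadric containing $C$ is integral, so two independent ones meet in a complete intersection surface of degree 4.

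**Case $d_1=2k+1$.** Every term of $E$ is nonnegative, and $\lambda\le A-E$. So $B_4=A=k(d_2-1)+1$, and $h(i)=4i$ for $1\le i\le k$. Since $h(1)=4$, we are in the original embedding. Also $d_2$ is odd, because otherwise $B_4=kd_2>A$.

Every inequality in the proof of Proposition 5 is now an equality. In particular,
$$h^0(\mathcal O_{C_1}(k))=kd_1+1,\qquad h^0(\mathcal G)=\deg\mathcal G+1=k\ge2,\qquad h_C(2)=1+4+8=13.$$
By Lemma 4, both curves are isomorphic to $\mathbb P^1$. Since $h_C(2)=13$, the curve $C$ lies on a complete intersection $S$ of two quadrics.

A nondegenerate component of $S$ has degree at least 3, so there is only one, and it contains both curves. By assumption its degree is 4. Thus $S$ is integral.

**Case $d_1=2k$.** We have $A\le\lambda\le A-(k-1)+\delta$. This forces $k=2$ and $\delta=1$, so $d_1=d_2=4$ and $\lambda=6$. By (1) and Lemma 4, $h_C(2)\le9+3=12$. So three independent quadrics contain $C$. Let $\Sigma$ be their intersection.

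Suppose a two-dimensional component $S$ of $\Sigma$ contains some $C_j$. Then $S$ has degree 3 or 4. In degree 4, it is a complete intersection of two of the quadrics and lies on no third independent one. In degree 3, it lies on exactly three independent quadrics and is cut out by them, so $S=\Sigma\supset C$. Both cases are impossible.

Hence $C_1$ and $C_2$ are irreducible components of $\Sigma$. The degrees of all the irreducible components sum to at most 8 [Fu, Example 12.3.1], so there are no others. Thus $\Sigma$ is a complete intersection curve of degree 8, and it equals $C$. ∎

## 6. Large degree: proof of Theorem 3(b) and (c)

Let $d_1\ge\frac32n^2$. For odd $n$ we have $k\ge n\ge2r+1$, so Theorem 2(a) and (7) give the result. The case $n=4$ is already proved. From now on $n=2m\ge6$, so $k\ge6m$.

### A second growth lemma

We use these special cases of the theorems of Macaulay and Gotzmann [BH, §§4.2–4.3]. Let $R$ be a polynomial ring modulo a homogeneous ideal, with $\dim R_i=s\le i$.

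* We have $\dim R_{i+1}\le s$.
* If equality holds and the ideal is generated in degrees at most $i$, then $\dim R_t=s$ for all $t\ge i$.

Their use below follows an idea of Bigatti, Geramita and Migliore [BGM].

**Lemma 12.** *Let $i\ge n$. If $\Delta h(i)\le n$ and $h(i+1)\le\min\{d-2,\ d_1+e(i+1)\}$, then $\Gamma$ lies on an integral curve of degree at most $n$ in $H$.*

*Proof.* By Lemma 8, we may assume $\Delta h(i+1)\ge n$. Let $P$ be the coordinate ring of $H$, and let $\ell$ be a general linear form. The Hilbert function of $P/(I_\Gamma,\ell)$ is $\Delta h$. So Macaulay's theorem gives $\Delta h(i)=\Delta h(i+1)=n$.

Let $J$ be the ideal generated by $(I_\Gamma)_i$, and let $V\supset\Gamma$ be the scheme it defines. The ring $P/(J,\ell)$ has dimension $n$ in degree $i$, and at least $n$ in degree $i+1$. By the two theorems, it has dimension $n$ in all degrees $t\ge i$. Hence $V'=V\cap\{\ell=0\}$ is finite of length $n$, and $V$ has dimension one and degree $n$.

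For $t\ge i$ we get $\dim(P/J)_t\le h(i)+n(t-i)$. Taking $t$ large gives $\chi(\mathcal O_V(i))\le h(i)$.

A scheme of length $n$ imposes independent conditions on forms of degree at least $n-1$. So the sequences
$$0\to\mathcal O_V(t-1)\to\mathcal O_V(t)\to\mathcal O_{V'}(t)\to0$$
and Serre vanishing give $H^1(\mathcal O_V(i))=0$. Thus $h^0(\mathcal O_V(i))\le h(i)$. The map $P_i\to H^0(\mathcal O_V(i))$ has rank at least $h(i)$, so it is surjective.

An isolated point of $V$ can therefore be separated from the rest of $V$ by a form of degree $i$. By (F2), $\Omega_{i+1}$ has support $\Gamma$, and hence so does $\Omega_i$. So no point of $\Gamma$ is isolated in $V$, and $\Gamma$ lies on a reduced curve of degree at most $n$.

Each degenerate component of this curve contains at most $e$ points of $\Gamma$, while $d>en$ by (F1). So some component $Y$ is nondegenerate, of degree $n$ or $e$. In the first case $Y$ is the whole curve. In the second, $Y$ is a rational normal curve and the rest is at most a line. Then $Y$ contains all but at most two points of $\Gamma$, and Lemma 7 applies. ∎

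### Reduction to a surface of degree $n$

Assume that $N\ge B_n$ and that $C$ lies on no surface of minimal degree. We will show that $n=8$ and that $C$ lies on $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(2,2)$.

Passing from $n$ to $n+1$ does not increase $k_1$ or $k_2$, and lowers each $d_j-n+1$ by one. Hence
$$B_{n+1}\le B_n-2.\tag{8}$$
If $C$ were not linearly normal, Lemma 11 and Theorem 3(a) in $\mathbb P^{n+1}$ would give $N\le B_{n+1}$. So $C$ is linearly normal, and (5) holds in the given embedding.

Suppose $C$ lies on no integral surface of degree $n$. By Lemma 10, $\Gamma$ lies on no integral curve of degree at most $n$ in $H$. We claim that
$$h(i)\ge\min\{(n+1)i-n+1,\ d-n-1\}\qquad(n-1\le i\le k).\tag{9}$$
For $i=n-1$ this follows from (5). At a first failure $i\ge n$, we would have
$$h(i)\le\min\{(n+1)i-n,\ d-n-2\},\qquad h(i-1)\ge(n+1)i-2n.$$
Then $\Delta h(i)\le n$, and Macaulay's theorem gives $h(i+1)\le\min\{(n+1)i,\ d-2\}$. Since $(n+1)i=ei+2i\le ei+d_1$, this contradicts Lemma 12. So (9) holds.

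As $d\ge nk$, it follows that $h(i)-ni\ge\min\{i-n+1,\ n\}$ for $n\le i\le k-3$. By (5), the other terms of $E$ sum to at least $-1$. Using $k\ge6m$, we get
$$E\ \ge\ \binom n2+n(k-2n-1)-1\ =\ 2mk-6m^2-3m-1\ \ge\ mk-3m-1.$$
This exceeds $(k-1)(m-2)\ge(k-1)(r-1)$. Proposition 5 then gives $N<A$, a contradiction. So $C$ lies on an integral surface $S$ of degree $n$.

### Surfaces of degree $n$

By del Pezzo's classification ([Na, Theorem 8]; see also [Do, §8.1] and [BS, Theorem 1.2]), $S$ is one of the following.

1. The birational projection of a scroll $S'=S(a,b)\subset\mathbb P^{n+1}$, with $0\le a\le b$ and $a+b=n$, from a point $z\notin S'$.
2. A cone over a smooth elliptic normal curve.
3. The anticanonical model of a weak del Pezzo surface. Here $n=6$ or $8$.

Let $X$ be the minimal resolution of $S'$ in case 1, and of $S$ otherwise. Let $L$ be the hyperplane class on $X$. Let $D_j\subset X$ be the strict transform of $C_j$. Call a point of $S$ *special* if it has more than one preimage in $X$. Then $N$ is at most $D_1\cdot D_2$ plus the number of special points on $C_1$.

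**Special points.** There is one in case 2. There are at most three in case 3, where $X$ has Picard rank at most 4.

In case 1 we argue as follows (compare [BS, Theorem 1.3]). The scroll $S'$ is the locus where a $2\times n$ matrix $\Phi$ of linear forms has rank at most one, so $\Phi(z)$ has rank two. Let $\Lambda$ be the linear space of points $x$ such that the rows of $\Phi(x)$ lie in the row space of $\Phi(z)$. On $\Lambda$ we can write $\Phi(x)=\Psi(x)\Phi(z)$, with $\Psi$ of size $2\times2$. Then $S'\cap\Lambda$ is the quadric $\det\Psi=0$ in $\Lambda$. Since $S'$ is an integral surface of degree greater than 2, we have $\dim\Lambda\le2$.

If distinct points $p,q\in S'$ have the same image, then $\Phi(z)=\Phi(p)+\Phi(q)$ for suitable representatives. Both summands have rank at most one, so $p,q\in\Lambda$. Since $z\in\Lambda$, the special points lie on a line, apart from the image of the vertex when $a=0$. A line meets $C_1$ in at most $d_1-1$ points. So in all three cases $L\cdot D_j=d_j$ and
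$$N\le D_1\cdot D_2+d_1.\tag{10}$$

**The balanced scroll.** Suppose $S'=S(m,m)$. Two special points would force $S'\cap\Lambda$ to be a reduced plane conic. But for $m\ge3$, the only integral curves of degree at most 2 on $S(m,m)$ are its rulings, which are pairwise disjoint. So there is at most one special point. The curves $D_j$ are nondegenerate in $\mathbb P^{n+1}$, since $d_j>\deg S'$. Theorem 2(a) and (8) give $N\le B_{n+1}+1<B_n$, a contradiction.

**The other surfaces.** Exclude also the case where $n=8$ and $S$ is the anticanonical $\mathbb P^1\times\mathbb P^1$. We claim that
$$D_1\cdot D_2\le\frac{d_1d_2}{m+1}.\tag{11}$$
It suffices to write both $D_j$ as nonnegative combinations of numerical classes in a set $\mathcal R$ such that
$$v\cdot w\le\frac{(L\cdot v)(L\cdot w)}{m+1}\qquad\text{for all }v,w\in\mathcal R.\tag{12}$$

Unless $X$ is a weak del Pezzo surface of degree 6 in case 3, it is geometrically ruled with a negative section $\sigma$. Let $F$ be the fibre class, and let $G$ be the class with $G\cdot F=1$ and $G\cdot\sigma=0$. Then $D_j\equiv(D_j\cdot F)G+(D_j\cdot\sigma)F$. Both coefficients are nonnegative, because $D_j\neq\sigma$ by degree. Since $F^2=0$, the following table verifies (12) for $\mathcal R=\{F,G\}$.

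| Surface | $L\cdot F$ | $L\cdot G$ | $G^2$ |
|---|---|---|---|
| projected $S(a,b)$, $b\ge m+1$ | $1$ | $b$ | $b-a$ |
| elliptic cone | $1$ | $n$ | $n$ |
| anticanonical $\mathbb F_1$ ($m=4$) | $2$ | $3$ | $1$ |
| anticanonical $\mathbb F_2$ ($m=4$) | $2$ | $4$ | $2$ |

In the remaining case $m=3$, and $X$ is the blow-up of $\mathbb P^2$ at three possibly infinitely near points. Let $g$ be the class of a line, and let $\xi_1,\xi_2,\xi_3$ be the total exceptional classes. Put
$$f_i=g-\xi_i,\qquad g'=2g-\xi_1-\xi_2-\xi_3,\qquad\mathcal R=\{f_1,f_2,f_3,g,g'\}.$$
The $f_i$ have degree 2, and $g,g'$ have degree 3. All products of classes in $\mathcal R$ are at most 1, except $g\cdot g'=2$. So (12) holds.

Let $D=\alpha g-\sum\mu_i\xi_i$ be $D_1$ or $D_2$. The classes $\xi_i$ and $g-\xi_i-\xi_j$ (for $i\ne j$) are effective of degree 1, so $D$ meets them nonnegatively. That is, $\mu_i\ge0$ and $\alpha\ge\mu_i+\mu_j$. With $t=\sum\mu_i-\alpha$, we have
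$$D=\sum\mu_if_i-tg=\sum(\mu_i-t)f_i+tg'.$$
The first expression has nonnegative coefficients if $t\le0$, and the second does if $t\ge0$. This proves (11).

On the other hand, $d_1\ge3m(m+1)$ gives
$$A\ >\ \Bigl(\frac{d_1}m-1\Bigr)(d_2-m)\ >\ \frac{d_1d_2}m-d_1-d_2\ \ge\ \frac{d_1d_2}{m+1}+d_1.$$
With (10) and (11), this contradicts $N\ge B_n$.

### Conclusion

Thus $n=8$, and $S$ is $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(2,2)$. Together with Theorem 2(a), this proves Theorem 3(b).

On this surface, $C_j$ has type $(\alpha_j,\beta_j)$ with $\alpha_j,\beta_j\ge1$ and $\alpha_j+\beta_j=d_j/2$. So both degrees are even, and
$$N\le\alpha_1\beta_2+\alpha_2\beta_1\le\Bigl(\frac{d_1}2-1\Bigr)\Bigl(\frac{d_2}2-1\Bigr)+1.$$
General curves of types $(d_1/2-1,1)$ and $(1,d_2/2-1)$ attain this value. They are nondegenerate because $d_j>8$. This proves Theorem 3(c). ∎

## 7. Pairs that meet more often than on scrolls

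**In $\mathbb P^6$.** On a smooth del Pezzo sextic, take general members of $|3f_1+f_2|$ and $|3f_3+f_2|$. These systems are big and base-point-free. The curves are therefore smooth, irreducible and transverse. They have degree $8>6$, so they are nondegenerate. They meet in 15 points, whereas $B_6(8,8)=14$. By Theorem 2, $M_6(8,8)=15$. So the statement for all degrees when $n\le5$ does not extend to $n=6$.

**In $\mathbb P^8$.** If $d_1=4k+2\ge10$ and $d_2$ is even, the curves at the end of Section 6 meet in $A+k-1$ points. This is exactly the bound of Theorem 2(b). It exceeds $B_8$ whenever $d_2\equiv2\pmod4$. So the exception in Theorem 3(c) occurs in arbitrarily large degree.

**In high dimension.** Let $n=3b+2$ with $b\ge4$ even, and embed $\mathbb P^1\times\mathbb P^1$ in $\mathbb P^n$ by $\mathcal O(2,b)$. For large $l$, take general curves of types $(6,1)$ and $(1,l)$. They are nondegenerate, of degrees $d_1=2n-2$ and $d_2=2l+b$. Here $k=3$, and $B_n=A=3d_2-n+1$ for large $l$. The curves meet in $6l+1=B_n+2$ points. So the threshold $\frac32n^2$ in Theorem 3(b) cannot be replaced by $2n-2$. We do not know whether some linear threshold suffices.
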